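\documentclass[aps,prd,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\UA}{U(1)$_A$}
\newcommand{\MeV}{\mathrm{MeV}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Uniqueness and classical stability of \UA\ domain walls\\
in dense QCD at arbitrary instanton coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An approximate analysis of the effective theory for the magnitude and phase of
the diquark condensate has indicated that \UA\ domain walls are classically
stable for $\mu\gtrsim800~\MeV$, where the instanton term is small. We prove
that this theory has exactly one $2\pi$ wall for every value of its couplings,
and that this wall is linearly and nonlinearly stable. Translation is its only
zero mode, and the rest of the spectrum is separated from zero by a gap. The
result holds for any potential that is strictly convex in the magnitude of the
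order parameter. It therefore does not depend on the coefficients which are
unknown at intermediate densities. For kinetic terms of power-law form we find
the exact exponent beyond which strong instanton effects do destroy the wall.
\end{abstract}

\maketitle

\section{Introduction}

Cold quark matter at a large chemical potential $\mu$ is a color superconductor
\cite{csc}. Its diquark condensate breaks the axial \UA\ symmetry spontaneously,
while instantons break it explicitly. Son, Stephanov and Zhitnitsky \cite{ssz}
showed that for $\mu\gg1$~GeV this produces sine-Gordon domain walls, across
which the phase of the order parameter $\Sigma$ advances by $2\pi$. The vacuum is
the same on both sides, so such a wall might unwind once instantons are strong
enough to deform $|\Sigma|$. This is what happens to a canonically normalized
complex field in a tilted Mexican hat, where the soliton disappears at a finite
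tilt \cite{bt}.

Buckley \cite{buckley} studied the question with an effective Lagrangian for the
magnitude and phase of $\Sigma$. It depends on the ratio
$\alpha=\beta_1/\beta_2$ of the instanton term to the condensation energy. Using
a profile valid at small $\alpha$ and variational upper bounds on two
eigenvalues, he concluded that the wall is stable down to $\mu\simeq800~\MeV$,
where $\alpha\approx0.3$. The range between this value and the onset of color
superconductivity, $\mu_c\sim500~\MeV$, was left open. It was expected that a
negative mode would appear as $\alpha$ grows, and that stability would require
additional effects keeping $\alpha$ below $1$. Later work has dealt with the
magnetic properties of axial walls \cite{ssmag}, with their fractional versions
\cite{eto}, and with chiral walls in Ginzburg-Landau theory \cite{gn}. As far as
we know, the range left open in \cite{buckley} has not been settled.

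The purpose of this paper is to settle it. We prove the following for the
Lagrangian of \cite{buckley}, for every $\alpha>0$ and every ratio $\kappa>0$ of
the radial and angular kinetic coefficients.
\begin{enumerate}
\item[(A)] Up to translation there is exactly one static planar solution of
finite tension with winding number one. It minimizes the tension in its winding
sector.
\item[(B)] Its fluctuation operator has no negative mode. Translation is the only
zero mode, and the remaining spectrum is bounded away from zero.
\item[(C)] The excess energy of a configuration controls its distance from the
wall, so that the wall is nonlinearly stable.
\end{enumerate}
These statements remain true when the perturbative potential is replaced by an
arbitrary strictly convex function of $|\Sigma|$. We also explain the contrast
with \cite{bt}, by multiplying the kinetic term of \cite{buckley} by
$|\Sigma|^\gamma$.
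\begin{enumerate}
\item[(D)] If $0\le\gamma<\sqrt\kappa$, a stable wall exists for every $\alpha$.
If $\gamma>\sqrt\kappa$, no wall exists above an explicit value of $\alpha$. For
the value $\kappa=1$ used in \cite{buckley}, walls exist for all $\alpha$ if and
only if $\gamma<1$.
\end{enumerate}

The existence of a minimizer follows from the familiar description of walls as
geodesics \cite{geo}, and we include a short proof for completeness. Uniqueness
and the absence of further zero modes do not follow from that description. For
walls in two-component condensates, results of this kind are known from
positivity and moving-plane arguments \cite{abcp,afn}. Those walls are monotone
in both fields, whereas here $|\Sigma|$ dips and recovers, and the coupling
between the fluctuations changes sign at the center. The new ingredient is a
scale transformation under which only the radial potential fails to be
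covariant. It supplies an ordered family of comparison functions for (A) and an
explicit positive trial function for (B).

The plan is as follows. Section~II fixes the effective theory. In Sec.~III we
construct the wall and prove (A), and in Sec.~IV we prove (B) and (C). Section~V
contains the proof of (D), and Sec.~VI discusses the scope of the results.

\section{The effective Lagrangian}

With $\Sigma=\Sigma_o e^{\rho}e^{-i\phi}$, the theory of \cite{buckley} is
\begin{align}
{\cal L}&=f_\rho^2[(\partial_0\rho)^2-u^2(\partial_i\rho)^2]
 +f^2[(\partial_0\phi)^2-u^2(\partial_i\phi)^2]-V,\label{L}\\
V&=-\beta_2e^{\rho}(1-\rho)-\beta_1e^{\rho}\cos\phi .\label{V}
\end{align}
The first term of $V$ is the perturbative potential of \cite{msw} and the second
is induced by instantons \cite{ssz}. The constant $f_\rho$ was set equal to $f$
in \cite{buckley}; we leave $\kappa=f_\rho^2/f^2$ arbitrary. At large $\mu$ one
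has
\begin{equation}
\alpha=\frac{\beta_1}{\beta_2}=7\times10^3\,\pi^2\,\frac{m_s}{\mu}
\Big(\ln\frac{\mu}{\Lambda_{\rm QCD}}\Big)^7
\Big(\frac{\Lambda_{\rm QCD}}{\mu}\Big)^9 .
\end{equation}
For $m_s=100~\MeV$ and $\Lambda_{\rm QCD}=200~\MeV$ this gives
$\alpha\approx0.3$ at $800~\MeV$, and it extrapolates to $\alpha\approx2$ at
$500~\MeV$. An expansion in $\alpha$ is thus of no use near $\mu_c$.

The shape of the potential is also uncertain there, so we consider the wider
class
\begin{equation}
V=P(|\Sigma|)-h|\Sigma|\cos\phi,\qquad h>0,\quad P''>0. \label{class}
\end{equation}
Here $P$ is smooth for $|\Sigma|>0$, and we assume that a condensate exists,
meaning $P'(\Sigma_v)=h$ for some $\Sigma_v>0$. The class contains
Eq.~(\ref{V}) for all $\beta_1,\beta_2>0$. It also contains the potential quartic
in the diquark fields, for which $P$ is quadratic.

We write $|\Sigma|=\Sigma_ve^{-s}$ and measure energy densities in units of
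$\epsilon=\Sigma_v^2P''(\Sigma_v)$. Lengths are measured in units of
$\ell=fu\sqrt{2/\epsilon}$ and times in units of $\ell/u$. Let $q=(s,\phi)$, and
for any two-component vector put $|v|^2=\kappa v_1^2+v_2^2$. After subtraction of
the vacuum energy, ${\cal L}=\frac12|\dot q|^2-\frac12|\nabla q|^2-W$ with
\begin{equation}
W=U(s)+e^{-s}A(\phi),\qquad A(\phi)=\alpha(1-\cos\phi),\qquad
U(s)=\int_0^se^{-r}j(r)\,dr .
\end{equation}
Here $\alpha=h\Sigma_v/\epsilon$ and
$j(s)=\Sigma_v[h-P'(\Sigma_ve^{-s})]/\epsilon$. All that we use about $j$ is
\begin{equation}
j(0)=0,\qquad j_s(0)=1,\qquad j_s\equiv dj/ds>0 .
\end{equation}
The zeros of $W$ are the vacua $(0,2\pi n)$, where the squared masses are
$1/\kappa$ and $\alpha$. For the potential (\ref{V}),
\begin{equation}
\alpha=\beta_1/\beta_2,\quad s=\alpha-\rho,\quad \epsilon=\beta_2e^\alpha,\quad
j(s)=s,\quad U=1-(1+s)e^{-s}. \label{CW}
\end{equation}

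\section{Domain wall solutions}

Let $x$ be the coordinate normal to the wall, and let a prime denote $d/dx$ from
now on. The tension in units of $\epsilon\ell$ is
\begin{equation}
E(q)=\int dx\,\big[\tfrac12|q'|^2+W(q)\big]\ \ge\ \int\sqrt{2W}\,|dq| .
\label{E}
\end{equation}
We call the last integral the length of the path. Equality holds if the path is
parametrized so that $\frac12|q'|^2=W$. Define
\begin{equation}
S(s)=\int_0^s\sqrt{2\kappa U(r)}\,dr,\qquad
\Phi(\phi)=\int_0^\phi\sqrt{2A(r)}\,dr ,
\end{equation}
both of which are increasing bijections of the real line. On any interval,
Eq.~(\ref{E}) implies
\begin{equation}
E\ge\int|dS(s)|,\qquad E\ge e^{-\sup s/2}\int|d\Phi(\phi)| . \label{var}
\end{equation}
A configuration of finite tension is therefore bounded and has limits at
$\pm\infty$, which must be vacua. Let $\C$ be the set of those running from
$(0,0)$ to $(0,2\pi)$, and let $T=\inf_{\C}E$. Near a vacuum $W$ is comparable to
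the squared distance from it. Hence two members of $\C$ differ by a function of
finite $H^1$ norm,
\begin{equation}
\|v\|^2=\int dx\,(|v'|^2+|v|^2).
\end{equation}
By a wall we mean a solution of the static equations that lies in $\C$. Both $\C$
and $E$ are invariant under the reflection
\begin{equation}
(s(x),\phi(x))\to(s(-x),\,2\pi-\phi(-x)). \label{refl}
\end{equation}

\subsection{Existence}

We show that if $q_k\in\C$ and $E(q_k)\to T$, then after translations a
subsequence converges in the norm $\|\cdot\|$ to a minimizer.

Translate so that $\phi_k(0)=\pi$. By Eq.~(\ref{var}) the $q_k$ are uniformly
bounded, and the $q_k'$ are bounded in $L^2$. A subsequence thus converges
locally uniformly to some $q$, with $q_k'\to q'$ weakly. Both terms of $E$ are
lower semicontinuous on every interval, so $E(q)\le T$.

Next consider $q$ on either half-line. It tends to a vacuum $(0,2\pi n)$. Follow
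it inward until it first reaches $\phi=2\pi n\pm\pi$, which it does because
$\phi(0)=\pi$. After a shift of $\phi$ and possibly a change of its sign, this
piece and its mirror image form a member of $\C$. Each half of $q$ therefore
carries at least $T/2$, and $E(q)=T$.

It follows that for any $\delta>0$ there is an $L$ such that $q_k$ has energy
less than $\delta$ in $|x|>L$ for large $k$. By Eq.~(\ref{var}), $q_k$ is then
uniformly close to $(0,0)$ for $x<-L$ and to $(0,2\pi)$ for $x>L$. Its $H^1$
distance from these constants is $O(\sqrt\delta)$. The same holds for $q$, so
$q\in\C$ and $q_k-q\to0$ in $L^2$. Finally, $E(q_k)\to E(q)$ forces the two terms
of $E$ to converge separately, which gives $q_k'\to q'$ in $L^2$. The minimizer
$q$ solves the static equations and is smooth.

\subsection{Shape of an arbitrary wall}

We now derive three properties of any wall, whether or not it is a minimizer.
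For use in Sec.~V we allow the potential $W_\gamma=e^{-\gamma s}W$ with
$\gamma\ge0$ in this subsection. The theory of Sec.~II is the case $\gamma=0$.
The static equations are
\begin{align}
\kappa s''&=e^{-(1+\gamma)s}\big[j(s)-\gamma e^sU(s)-(1+\gamma)A(\phi)\big],
\label{eoms}\\
\phi''&=\alpha e^{-(1+\gamma)s}\sin\phi . \label{eomphi}
\end{align}
Since $q'\in L^2$ and $q''$ is bounded, $q'\to0$ at infinity. The first integral
is therefore $\frac12|q'|^2=W_\gamma$.

(i) \emph{$s>0$ everywhere.} A negative minimum of $s$ is excluded, because
Eq.~(\ref{eoms}) would give $s''<0$ there. At a minimum with $s=0$ the same
equation requires $A=0$. The first integral then gives $q'=0$ at a vacuum, so $q$
would be constant.

(ii) \emph{$\phi'>0$ everywhere.} Consider
\begin{equation}
G=\tfrac12\phi'^2-e^{-(1+\gamma)s}A=e^{-\gamma s}U-\tfrac12\kappa s'^2,\qquad
G'=(1+\gamma)e^{-(1+\gamma)s}A\,s' . \label{G}
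\end{equation}
Suppose that $G(x_0)\le0$. By (i), $s'(x_0)\ne0$, and by Eq.~(\ref{refl}) we may
assume $s'(x_0)>0$. Let $x_1$ be the left end of the largest interval around
$x_0$ on which $s'>0$. On this interval $G$ does not decrease. If $x_1$ is
finite, then $G(x_1)=e^{-\gamma s}U>0$, a contradiction. If $x_1=-\infty$, then
$G(-\infty)=0$ forces $A=0$ for $x<x_0$. Equation~(\ref{eomphi}) then gives
$\phi\equiv0$, which is not a wall. Hence $G>0$ and $\phi'$ never vanishes.

From now on every wall is centered so that $\phi(0)=\pi$. Then $A$ is strictly
increasing in $x$ for $x<0$.

(iii) \emph{If $s'(0)\ge0$, there is an $x_m\ge0$ such that $s'\ge0$ for
$x\le x_m$ and $s'\le0$ for $x\ge x_m$.} We first show that if $s'(x_1)<0$ at
some $x_1<0$, then $s'<0$ on all of $[x_1,0]$. Otherwise let $x_2\le0$ be the
first zero of $s'$ after $x_1$. By (i) there is a last point $x_0<x_1$ with
$s(x_0)=s(x_2)$. The function $B=e^{-(1+\gamma)s(x_2)}-e^{-(1+\gamma)s}$ is
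positive on $(x_0,x_2)$ and vanishes at both ends, and $G'=AB'$. Thus
\begin{equation}
\tfrac12\kappa s'(x_0)^2=G(x_2)-G(x_0)=-\int_{x_0}^{x_2}B\,dA<0,
\end{equation}
which is impossible. If $s'(0)\ge0$, it follows that $s'\ge0$ for $x\le0$. The
mirror statement shows that the points $x>0$ with $s'>0$, if there are any, form
an interval starting at $0$. This proves (iii).

\subsection{Uniqueness}

Return to $\gamma=0$. We first need a comparison principle for the phase, of the
type familiar for sublinear equations \cite{bo}. If $\phi$ increases from $0$ to
$2\pi$, with $\phi(0)=\pi$ and $\phi''=w(x)\sin\phi$, then on each half-line
$\chi=|\phi-\pi|$ satisfies
\begin{equation}
\chi''=-w\sin\chi,\qquad 0<\chi<\pi,\qquad \chi(0)=0,
\end{equation}
with $\chi\to\pi$ and $\chi'\to0$ at infinity. For two such functions we claim
\begin{equation}
0<w_1\le w_2\quad\Longrightarrow\quad\chi_1\le\chi_2 . \label{comp}
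\end{equation}
Indeed, on a maximal interval where $\chi_1>\chi_2$,
\begin{equation}
(\chi_1'\chi_2-\chi_1\chi_2')'=\chi_1\chi_2
\Big(w_2\frac{\sin\chi_2}{\chi_2}-w_1\frac{\sin\chi_1}{\chi_1}\Big)>0 .
\end{equation}
But this Wronskian is nonnegative at the left end and nonpositive at the right
end, whether these are finite or not. So no such interval exists.

Now let $(s,\phi)$ and $(\tilde s,\tilde\phi)$ be two centered walls. For
$\lambda\ge0$ we reduce the condensate of the first wall and stretch it:
\begin{equation}
s_\lambda(x)=s(e^{-\lambda/2}x)+\lambda,\qquad
\phi_\lambda(x)=\phi(e^{-\lambda/2}x). \label{scale}
\end{equation}
This changes the equations only in the argument of $j$:
\begin{equation}
\kappa s_\lambda''=e^{-s_\lambda}\big[j(s_\lambda-\lambda)-A(\phi_\lambda)\big],
\qquad \phi_\lambda''=\alpha e^{-s_\lambda}\sin\phi_\lambda . \label{scaled}
\end{equation}
We use this family as translations are used in the sliding method \cite{bn}.
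Since $s>0$ and $\tilde s$ is bounded, $s_\lambda\ge\tilde s$ everywhere when
$\lambda$ is large. Take the smallest $\lambda\ge0$ with this property, and
suppose that it is positive.

The difference $s_\lambda-\tilde s$ tends to $\lambda>0$ at infinity, and it
depends continuously on $\lambda$ in the supremum norm. It must therefore vanish
at some point $x_0$, or $\lambda$ could be lowered further. By
Eqs.~(\ref{comp}) and (\ref{scaled}) we have
$|\phi_\lambda-\pi|\le|\tilde\phi-\pi|$, that is,
$A(\phi_\lambda)\ge A(\tilde\phi)$. At $x_0$, consequently,
\begin{equation}
\kappa(s_\lambda-\tilde s)''=e^{-\tilde s}
\big[j(\tilde s-\lambda)-j(\tilde s)-A(\phi_\lambda)+A(\tilde\phi)\big]<0 .
\end{equation}
This cannot happen at a minimum. Hence $\lambda=0$ and $s\ge\tilde s$. Exchanging
the two walls gives $s=\tilde s$, and Eq.~(\ref{comp}) then gives
$\phi=\tilde\phi$. This proves (A).

Being unique, the wall is invariant under the reflection (\ref{refl}). In
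particular $s$ is even, and by (iii) it is nondecreasing for $x<0$.

For the potential (\ref{V}) we obtain simple bounds. The inequality $s''(0)\le0$
and Eq.~(\ref{eoms}) give $s\le2\alpha$, so that
\begin{equation}
\Sigma_oe^{-\alpha}\le|\Sigma|<\Sigma_oe^{\alpha} \label{range}
\end{equation}
throughout the wall. At fixed $\phi$ the minimum of $W$ is $1-e^{-A}$, attained
at $s=A(\phi)$. Inserting this minimum in Eq.~(\ref{E}) bounds the physical
tension $\sigma=\epsilon\ell T$ from below, and using $s=A(\phi)$ as a trial path
bounds it from above:
\begin{equation}
\sigma_0\le\sigma\le\sqrt{1+\kappa\alpha^2}\,\sigma_0,\qquad
\sigma_0=2fu\sqrt{\beta_2}\int_0^{2\pi}\!d\phi\,
\sqrt{e^{\alpha}-e^{\alpha\cos\phi}} .
\end{equation}
At small $\alpha$ this gives
$\sigma=8fu\sqrt{2\beta_1}\,[1+\alpha/6+O(\alpha^2)]$, whose leading term is the
tension found in \cite{ssz}.

\section{Stability analysis}

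\subsection{Small fluctuations}

Let $q$ be the wall. A fluctuation $\psi(x)e^{ik\cdot x_\perp-i\omega t}$, with
$\psi=(\delta s,\delta\phi)$, obeys $H\psi=(\omega^2-k^2)K\psi$. Here
$K={\rm diag}(\kappa,1)$ and
\begin{equation}
H=\begin{pmatrix}-\kappa\partial_x^2+e^{-s}(j_s-j+A)&-b\\
-b&-\partial_x^2+\alpha e^{-s}\cos\phi\end{pmatrix},\qquad
b=\alpha e^{-s}\sin\phi .
\end{equation}
Let $Q(\psi)=\int\psi\cdot H\psi\,dx$ be the associated quadratic form on $H^1$.
The diagonal potentials are even, while $b$ is odd and is positive for $x<0$.
Hence $Q$ splits into two sectors. In the first, $\psi_1$ is odd and $\psi_2$ is
even. In the second, $\psi_1$ is even and $\psi_2$ is odd. The second sector
contains the deformation that pulls the center of the wall toward $\Sigma=0$.

We know the action of $H$ on one function in each sector. Translation invariance
gives $Hq'=0$. The generator of the transformation (\ref{scale}) is
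\begin{equation}
\xi=\begin{pmatrix}1-\frac12xs'\\-\frac12x\phi'\end{pmatrix},\qquad
\text{and}\qquad H\xi=\begin{pmatrix}e^{-s}j_s\\0\end{pmatrix}. \label{xi}
\end{equation}
To check this, note that $H(xq')=-2Kq''$, and that the static equations give
$H(1,0)^T=(e^{-s}j_s,0)^T-Kq''$.

Both components of $q'$ and of $\xi$ are strictly positive for $x<0$. In view of
Sec.~III, we need only exclude a zero of $s'$. The first row of $Hq'=0$ reads
\begin{equation}
-\kappa(s')''+e^{-s}(j_s-j+A)s'=b\phi'>0\qquad(x<0),
\end{equation}
which cannot hold at a zero of the nonnegative function $s'$.

Take $p=q'$ in the first sector and $p=\xi$ in the second, and write
$\psi_i=p_iy_i$ for $x<0$. We integrate by parts with
$\psi_i'^2=p_i^2y_i'^2+(p_ip_i'y_i^2)'-p_ip_i''y_i^2$, as in the usual
ground-state substitution. The result is
\begin{equation}
\tfrac12Q(\psi)=\int_{-\infty}^0dx\,\Big[\kappa p_1^2y_1'^2+p_2^2y_2'^2
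+b\,p_1p_2(y_1-y_2)^2+p_1(Hp)_1\,y_1^2\Big]. \label{squares}
\end{equation}
Here we first assume that $\psi$ has compact support and that its odd component
vanishes near $x=0$. There is then no boundary term, since the even component of
$p$ is positive and has zero slope at $x=0$. Such $\psi$ are dense in each
sector, and every term in the integrand is nonnegative. Passing to the limit on
compact subintervals of $x<0$, we see that Eq.~(\ref{squares}) holds with $\ge$
for all $\psi\in H^1$ in the sector.

Thus $Q\ge0$, and $Q=0$ requires $y_1$ and $y_2$ to equal the same constant. In
the first sector this is the translation mode. In the second sector
$(Hp)_1=e^{-s}j_s>0$, so the constant must vanish. The kernel of $H$ is therefore
spanned by $q'$.

The potential in $H$ tends to ${\rm diag}(1,\alpha)$ at infinity. By Weyl's
theorem, the spectrum of $K^{-1}H$ below $\min(1/\kappa,\alpha)$ consists of
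isolated eigenvalues. It follows that
\begin{equation}
{\rm spec}\,(K^{-1}H)\subset\{0\}\cup[\omega_1^2,\infty),\qquad\omega_1^2>0,
\label{gap}
\end{equation}
with $0$ a simple eigenvalue. This proves (B). The ripples of the wall have
$\omega^2=k^2$, and every other mode has $\omega^2\ge k^2+\omega_1^2$.

\subsection{Finite perturbations}

For $\hat q\in\C$ let $d(\hat q)=\inf_a\|\hat q-q(\cdot-a)\|$ be the distance to
the nearest translate of the wall. We show that there is a constant $c>0$,
depending only on the theory, such that
\begin{equation}
E(\hat q)-T\ \ge\ c\,\min\{d(\hat q)^2,1\}\qquad\text{for all }\hat q\in\C .
\label{coercive}
\end{equation}

If $\int\psi\cdot Kq'\,dx=0$, Eq.~(\ref{gap}) gives
$Q\ge\omega_1^2\int|\psi|^2$. We also have $Q\ge\int|\psi'|^2-C\int|\psi|^2$ for
some $C$, because the potential in $H$ is bounded. Together these give
$Q\ge c_1\|\psi\|^2$ with $c_1>0$. Adding a multiple of $q'$ does not change $Q$,
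so for every $\psi$
\begin{equation}
Q(\psi)\ge c_1\min_r\|\psi-rq'\|^2 .
\end{equation}
The infimum defining $d$ is attained, since the norm diverges as $|a|\to\infty$.
We may take it to be attained at $a=0$. Then $\psi=\hat q-q$ is orthogonal to
$q'$ in $H^1$, and so $Q(\psi)\ge c_1d^2$. In one dimension $\|\psi\|$ controls
$\sup|\psi|$, and Taylor's formula gives
$E(\hat q)-T=\frac12Q(\psi)+O(d^3)$. This proves Eq.~(\ref{coercive}) for $d$
below some $d_0>0$. For $d\ge d_0$ the excess $E-T$ is bounded away from zero.
Otherwise Sec.~III\,A would produce a minimizer at distance at least $d_0$ from
the wall, contrary to (A). Equation~(\ref{coercive}) follows.

A planar perturbation with excess energy ${\cal E}<c$ per unit area therefore
satisfies
\begin{equation}
d^2\le{\cal E}/c\qquad\text{at all times},
\end{equation}
by energy conservation. A smooth three-dimensional perturbation, initially
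confined to a bounded region and with total excess energy ${\cal E}$, is treated
by applying Eq.~(\ref{coercive}) on each line normal to the wall. For as long as
the solution $\hat q$ remains smooth,
\begin{equation}
c\int d^2x_\perp\,\min\{d^2,1\}
+\tfrac12\int d^3x\,\big(|\partial_t\hat q|^2+|\nabla_\perp\hat q|^2\big)
\le{\cal E}.
\end{equation}
These two estimates are the precise content of (C).

The stability against small perturbations does not rely on the form of the theory
near $\Sigma=0$. The wall stays in the range (\ref{range}), and $d$ controls the
fields pointwise. Hence (B), and the nonlinear stability against small planar
perturbations, survive any change of Eqs.~(\ref{L}) and (\ref{V}) outside a
neighborhood of that range.

\subsection{The regime $\beta_1>\beta_2$}

Although the wall never becomes unstable, it is energetically favorable for two
walls to merge when $\kappa\alpha>1$. For $\kappa=1$ this is the regime
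$\beta_1>\beta_2$. As $x\to-\infty$, the inequality $G>0$ gives
\begin{equation}
s'/s\le\kappa^{-1/2}+o(1),\qquad \phi'/\phi\ge\sqrt\alpha+o(1),
\end{equation}
so that $\phi/s\to0$. Two successive walls trace a path of length $2T$ through
$(0,2\pi)$. Replace the part between the points $(s,2\pi\mp\phi)$ in the two
tails by a segment of constant $s$. This saves at least
$2S(s)\simeq\sqrt\kappa\,s^2$ and costs at most
$2\phi\sqrt{2W(s,\phi)}=O(s\phi)$. The infimum of the tension at winding number
two is therefore strictly less than $2T$.

\section{Role of the kinetic term}

In Eq.~(\ref{L}) the point $\Sigma=0$ lies at infinite distance in field space.
To see how much this matters, we keep the potential (\ref{CW}) and consider
\begin{equation}
E_\gamma(q)=\int dx\,\big[\tfrac12e^{-\gamma s}|q'|^2+W\big],\qquad
q\in\C,\quad\gamma>0 .
\end{equation}
For $\kappa=1$, the value $\gamma=1$ corresponds to canonical kinetic terms for
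the diquark fields, and $\gamma=2$ to a canonical kinetic term for $\Sigma$.
Field space is now a flat cone, with radial coordinate
$R=(2\sqrt\kappa/\gamma)e^{-\gamma s/2}$ and polar angle
$\gamma\phi/(2\sqrt\kappa)$. Its apex $\Sigma=0$ is at finite distance, and its
total angle is
\begin{equation}
\Theta=\pi\gamma/\sqrt\kappa .
\end{equation}
Configurations through the apex have no winding number and are not counted as
walls. The bound (\ref{E}) holds for $E_\gamma$ with $W_\gamma$ in the length,
and $S$ is replaced by
$S_\gamma(s)=\int_0^se^{-\gamma r/2}\sqrt{2\kappa U(r)}\,dr$.

\subsection{$\gamma<\sqrt\kappa$}

A configuration that reaches the value $s>0$ has $E_\gamma\ge2S_\gamma(s)$.
Reaching the apex thus costs at least the finite amount $2S_\gamma(\infty)$.
Compare this with the path that runs inward along $\phi=0$ to radius $R_1$,
follows the straight chord to the same radius at $\phi=2\pi$, and runs outward
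again. The chord misses the apex because $\Theta<\pi$. Since $W\to1$ uniformly as
$R\to0$, the length of this path is
\begin{equation}
2S_\gamma(\infty)-2\sqrt2\,R_1\big[1-\sin(\Theta/2)+o(1)\big].
\end{equation}
Hence $T_\gamma\equiv\inf_\C E_\gamma<2S_\gamma(\infty)$ for every $\alpha$.

Along a minimizing sequence $s$ is therefore bounded above. It is also bounded
below, since $S_\gamma(-\infty)=-\infty$. The factor $e^{-\gamma s}$ then lies
between positive constants, and the argument of Sec.~III\,A yields a minimizer in
$\C$. This wall has no negative mode. It is separated from every configuration on
which $\Sigma$ vanishes, and hence from unwinding, by a barrier of at least
$2S_\gamma(\infty)-T_\gamma>0$ per unit area. This is the meaning of stability in
(D).

\subsection{$\gamma>\sqrt\kappa$}

Suppose that $E_\gamma$ has a wall, stable or not. Its first integral is
$\frac12e^{-\gamma s}|q'|^2=W$. In terms of the coordinate
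$\int e^{\gamma s}dx$, it therefore satisfies Eqs.~(\ref{eoms}) and
(\ref{eomphi}), so (i)--(iii) apply. By reflection we may assume $s'(0)\ge0$.
Define $\theta$ by $\tan\theta=\sqrt\kappa\,ds/d\phi$. Then $0\le\theta<\pi/2$
for $0<\phi\le\pi$. In this range the static equations give
\begin{equation}
2\sqrt\kappa\,\frac{d\theta}{d\phi}
=\frac{\partial_sW_\gamma}{W_\gamma}
-\sqrt\kappa\tan\theta\,\frac{\partial_\phi W_\gamma}{W_\gamma}
\le-\gamma+\frac{s-A}{e^s-1-s+A}
\le-\gamma+\frac1{\sqrt{2A}} .
\end{equation}
The last step uses $e^s-1-s+A\ge\frac12s^2+A\ge s\sqrt{2A}$. We integrate from
$\phi_1\in(0,\pi)$ to $\pi$, with $\sqrt{2A}=2\sqrt\alpha\sin(\phi/2)$ and
$\theta(\pi)-\theta(\phi_1)>-\pi/2$. This gives
\begin{equation}
\pi(\gamma-\sqrt\kappa)<\gamma\phi_1+\frac1{\sqrt\alpha}\ln\cot\frac{\phi_1}4
<\gamma\phi_1+\frac1{\sqrt\alpha}\ln\frac4{\phi_1}.
\end{equation}
Choosing $\phi_1=1/(\gamma\sqrt\alpha)$, we conclude that no wall exists if
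\begin{equation}
\gamma\sqrt\alpha\ge1\qquad\text{and}\qquad
\pi(\gamma-\sqrt\kappa)\sqrt\alpha\ge1+\ln(4\gamma\sqrt\alpha).
\end{equation}
Both conditions hold for large $\alpha$. For $\kappa=1$ and $\gamma=2$ they hold
for all $\alpha\ge1$, since $\pi>1+\ln8$.

\subsection{$\gamma=\kappa=1$}

This borderline case is analogous to the Ising-Bloch problem for a quartic
potential \cite{mstb}. The Cartesian coordinate $Y=2e^{-s/2}\sin(\phi/2)$ is
canonically normalized, and $W=U+\frac12\alpha Y^2$. On a wall, $Y$ is a positive
$H^1$ function obeying $Y''=(\alpha-s/2)Y$. Therefore
\begin{equation}
\sqrt{2\alpha}\,\max Y^2\le\int dx\,\big(Y'^2+\tfrac12\alpha Y^2\big)
=\tfrac12\int dx\,(s-\alpha)Y^2\le\tfrac12 I\max Y^2 ,
\end{equation}
where $I=\int_{s>\alpha}(s-\alpha)\,dx$. In the region $s>\alpha$ the first
integral gives $dx\le e^{-s/2}(|ds|+d\phi)/\sqrt{2U(\alpha)}$. By (ii) and (iii),
$\phi$ increases by at most $2\pi$ there, while $s$ rises once and falls once.
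Using $\int_0^\infty re^{-r/2}dr=4$ and $re^{-r/2}\le2/e$, we find
\begin{equation}
2\sqrt{2\alpha}\le I\le\frac{(8+4\pi/e)\,e^{-\alpha/2}}{\sqrt{2U(\alpha)}} .
\end{equation}
A wall thus requires $\alpha(e^\alpha-1-\alpha)\le(2+\pi/e)^2<10$, which fails for
$\alpha\ge2.1$. This completes the proof of (D).

\section{Conclusion}

In the effective theory of \cite{buckley}, the \UA\ domain wall is unique and
classically stable for all positive $\beta_1$, $\beta_2$, $f$ and $f_\rho$. The
restriction to $\mu\gtrsim800~\MeV$ is unnecessary, as is the condition
$\beta_1<\beta_2$. Wherever this Lagrangian is adopted, down to $\mu_c$, the
stability of the wall can be decided without knowing how instanton-antiinstanton
molecules modify $\beta_2$. Even the shape of the radial potential is irrelevant,
provided that it is strictly convex in $|\Sigma|$.

What does matter at large $\alpha$ is the geometry of field space. The wall
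survives for every $\alpha$ when the angle around $\Sigma=0$ is less than $\pi$,
and it is lost at large $\alpha$ when the angle exceeds $\pi$. The picture of a
loop slipping over a Mexican hat belongs to the angle $2\pi$, whereas the
Lagrangian (\ref{L}) is the limit of zero angle. We have treated the borderline
angle $\pi$ only for $\kappa=1$.

These are exact statements about a two-field, two-derivative theory, and they do
not amount to a derivation from QCD. For $\alpha\gtrsim1$ the $\eta'$ mass is
comparable to the pair-breaking threshold \cite{ssz}, so higher derivatives need
not be small. As in \cite{buckley}, the octet mesons of the color-flavor locked
phase and the relative magnitude of the left- and right-handed condensates have
been held fixed. Quantum decay by the nucleation of holes \cite{ssz} is also a
separate question. Any instability of the walls at neutron star densities must
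come from effects of this kind, which lie outside the Lagrangians (\ref{L}) and
(\ref{class}).

\end{document}
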